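\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,twoside,centering]{geometry}
\usepackage{amsfonts,amssymb}

\title{Hochschild cohomology modulo nilpotence and brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}

\newcommand{\eps}{\varepsilon}
\newcommand{\gL}{\Lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{notat*}{Notations}

\begin{document}

\begin{abstract}
We construct, over any field, a finite-dimensional algebra whose
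Hochschild cohomology modulo the Gerstenhaber ideal generated by the
homogeneous nilpotent elements is not finitely generated, and show that
it can be chosen symmetric. This answers a question of Hermann.
\end{abstract}

\maketitle

Support varieties of modules over a finite-dimensional algebra $\gL$
are defined by means of the Hochschild cohomology ring $\HH^*(\gL)$.
They lie in the spectrum of its quotient by the ideal $\cN(\gL)$
generated by the homogeneous nilpotent elements, and Snashall and
Solberg~\cite{SS04} conjectured that this quotient is always a finitely
generated algebra. This is true for monomial algebras~\cite{GSS06}, but
Xu~\cite{Xu08} found a counterexample in characteristic $2$, which
Snashall~\cite{Snashall09} extended to all characteristics. Recently,
Wang and Zhou~\cite{WZ26} gave a symmetric counterexample.

A way to repair the conjecture was proposed by
Hermann~\cite{Hermann16}, see also~\cite{Witherspoon19}. He asked
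whether finite generation is restored once $\cN(\gL)$ is replaced by
its closure under the Gerstenhaber bracket~\cite{Gerstenhaber63}. One
may take the closure among the homogeneous ideals $I$ with
$[I,I] \subseteq I$, called \emph{weak Gerstenhaber ideals}, or among
those with $[\HH^*(\gL),I] \subseteq I$, called \emph{Gerstenhaber
ideals}. The bracket for the algebra of Xu and Snashall has been
studied in~\cite{Oke,Zhou26}.

The weak closure is no remedy. In characteristic zero it is $\cN(\gL)$
itself, because classes of odd degree are nilpotent and derivations
preserve the nilradical. The other closure, which we denote by
$\cG(\gL)$, tends to be much larger. For a positively graded algebra in
characteristic zero, such as Snashall's, it contains all the classes of
positive degree (Proposition~\ref{p:graded} below). To our knowledge,
no finite-dimensional algebra was known, over any field, for which
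$\HH^*(\gL)/\cG(\gL)$ is not finitely generated.

In this note we construct such algebras over every field. Our starting
point is Ladkani's computation of the Hochschild cohomology of gentle
algebras~\cite{Ladkani12}, where the classes are read off the quiver by
means of Bardzell's resolution~\cite{Bardzell97} of a quadratic
monomial algebra. Three kinds of classes appear there: derivations
rescaling the arrows, isolated classes coming from a chain of relations
with a parallel path, and periodic families coming from oriented cycles
with full relations. A periodic family contains the powers of a
non-nilpotent class $u$, but also classes of odd degree whose brackets
with $u$ force these powers into $\cG$. We remove the odd classes,
while keeping $u$, by laying one period of the resolution along a chain
of relations with a parallel arrow in a second quadratic monomial
algebra. Each odd class then becomes tied to the rescaling of that
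arrow, which can be obstructed separately.

\begin{notat*}
Throughout, $K$ is an arbitrary field and $\otimes = \otimes_K$.
Algebras whose Hochschild cohomology is taken, and their modules, are
finite-dimensional over $K$. We denote by $K[u,v]$ the polynomial ring
with $u$ and $v$ in degree $2$.
\end{notat*}

\begin{theorem} \label{t:main}
There is a $K$-algebra $\gL$ of dimension $720$, with $20$ simple
modules, such that $\cG(\gL) = \cN(\gL)$, $\cN(\gL)^2=0$ and
\[
\HH^*(\gL)/\cG(\gL) \cong K + vK[u,v] \subset K[u,v] .
\]
\end{theorem}

The ideal $J = vK[u,v]$ of the ring $K+vK[u,v]$ is not finitely
generated, since the monomials $u^j v$ with $j \geq 0$ form a basis of
$J/J^2$. Hence both forms of the question have a negative answer.

\begin{cor}
Over any field, $\HH^*(\gL)/\cG(\gL)$ need not be finitely generated,
nor even noetherian.
\end{cor}

\begin{remark*}
The passage from a polynomial ring to a subring of the form $K+J$ by
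means of a triangular matrix algebra is the mechanism behind the
examples in~\cite{Snashall09,Xu08}. The new point is the equality
$\cG(\gL)=\cN(\gL)$. The following elementary observation shows that in
characteristic zero it cannot be achieved with a positively graded
algebra.
\end{remark*}

\begin{prop} \label{p:graded}
Assume that $\ch K = 0$ and let $\gL = \bigoplus_{i \geq 0} \gL_i$ be a
graded algebra with $\gL_0$ semisimple. Then
$\HH^n(\gL) \subseteq \cG(\gL)$ for all $n \geq 1$.
\end{prop}

Our second result transfers such examples to symmetric algebras. Recall
that the \emph{trivial extension} $U \ltimes U^*$ of an algebra $U$ by
the bimodule $U^* = \Hom_K(U,K)$ is symmetric.

\begin{theorem} \label{t:sym}
Let $\gL$ be any algebra, let $U$ be the algebra of upper triangular
$2 \times 2$ matrices over $\gL$ and let $T = U \ltimes U^*$. Then
there is a surjective morphism of Gerstenhaber algebras
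$\HH^*(T) \to \HH^*(\gL)$.
\end{theorem}

Such a morphism sends $\cG(T)$ into $\cG(\gL)$, so it induces a
surjection of the quotient rings. Taking $\gL$ as in
Theorem~\ref{t:main} and noting that $\cN(T) \subseteq \cG(T)$, we get
a stronger form of the failure found in~\cite{WZ26}.

\begin{cor}
Over any field there is a symmetric algebra $T$ such that
$\HH^*(T)/\cG(T)$ is neither finitely generated nor noetherian.
\end{cor}

We turn to the proofs, and begin by recalling the tools that they use.
Paths are composed from left to right, $s(\gamma)$ and $t(\gamma)$ are
the source and the target of a path $\gamma$, modules are right
modules, and $A^e = A^{op} \otimes A$.

Let $A=KQ/I$, where $I$ is generated by paths of length two, called
relations. Let $\Gamma_p$ be the set of paths of length $p$ all of
whose subpaths of length two are relations. Thus $\Gamma_0$ consists of
the trivial paths $e_i$ and $\Gamma_1$ of the arrows.
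By~\cite{Bardzell97}, see also~\cite{Skoldberg99}, the bimodule $A$ has
a projective resolution $P^A$ with
\[
P^A_p = \bigoplus_{\gamma \in \Gamma_p}
Ae_{s(\gamma)} \otimes e_{t(\gamma)}A ,
\qquad
d[\alpha_1 \cdots \alpha_p] = \alpha_1 [\alpha_2 \cdots \alpha_p]
+ (-1)^p [\alpha_1 \cdots \alpha_{p-1}] \alpha_p ,
\]
where $[\gamma]$ is the generator of the summand indexed by $\gamma$.
A $p$-cochain therefore assigns to each $\gamma \in \Gamma_p$ an
element of $e_{s(\gamma)} A e_{t(\gamma)}$.

Next, let $A$ and $B$ be any algebras and $M$ an $A$-$B$-bimodule.
Tensoring with $M$ gives morphisms of graded algebras
\[
\HH^*(A) \xrightarrow{\ \ell_M\ } \Ext^*_{A^{op} \otimes B}(M,M)
\xleftarrow{\ r_M\ } \HH^*(B) ,
\]
both equal to the identity when $M=A=B$. They act diagonally on direct
sums. They are also compatible with the K\"unneth isomorphisms
\[
\Ext^*_{R \otimes R'}(V \otimes V', V \otimes V') \cong
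\Ext^*_R(V,V) \otimes \Ext^*_{R'}(V',V') ,
\]
which include $\HH^*(A \otimes B) \cong \HH^*(A) \otimes \HH^*(B)$.
Taking $A=K$ defines $r_M$ for a $B$-module $M$.

Finally, let $e$ be an idempotent of an algebra $C$. The Gerstenhaber
algebra $\HH^*(C)$ can be computed with the Hochschild cochains
relative to the separable subalgebra $Ke + K(1-e)$. Restricting such
cochains to arguments in $eCe$ commutes with the differential, the cup
product and the bracket, and so gives a morphism of Gerstenhaber
algebras $\res_e : \HH^*(C) \to \HH^*(eCe)$. For
$C = \left(\begin{smallmatrix} A & M \\ 0 & B \end{smallmatrix}\right)$
the two restrictions fit into a long exact sequence
\begin{equation} \label{e:les}
\cdots \to \HH^n(C) \to \HH^n(A) \times \HH^n(B)
\xrightarrow{\ell_M - r_M} \Ext^n_{A^{op} \otimes B}(M,M)
\to \HH^{n+1}(C) \to \cdots ,
\end{equation}
see~\cite{GreenSolberg02,Happel89,Keller03,MP00}. A class killed by
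both restrictions is represented by a cocycle with values in $M$, so
the product of two such classes is zero.

We now introduce the two monomial algebras used in the construction.

\begin{notat*}
Let $D$ be the algebra with vertices $1,2$, arrows $x : 1 \to 2$ and
$y : 2 \to 1$, and relations $xy$ and $yx$. It is gentle and
self-injective, of dimension $4$. In particular $D^e$ is
self-injective. Write $P=P^D$ and let $S$ be the simple $D$-module at
the vertex $1$.

Give $x$ the \emph{weight} $1$ and $y$ the weight $0$, and grade $P$ by
giving $[\gamma]$ the weight of $\gamma$. Denote by $\eps$ the
derivation of $D$ multiplying each path by its weight, as well as its
class in $\HH^1(D)$.
\end{notat*}

The dimensions in the next lemma are a special case
of~\cite[Theorem~1]{Ladkani12}.

\begin{lemma} \label{l:D}
There is a class $u \in \HH^2(D)$ of weight $-1$ such that the classes
$u^j$ and $\eps u^j$ with $j \geq 0$ form a basis of $\HH^*(D)$.
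Moreover, $r_S(u^j) \neq 0$ for all $j \geq 0$.
\end{lemma}

\begin{proof}
The set $\Gamma_p$ consists of the two paths $\gamma_{p,1}$ and
$\gamma_{p,2}$ of length $p$, starting at $1$ and at $2$. A $p$-cochain
is a pair $(\lambda_1 e_1, \lambda_2 e_2)$ if $p$ is even and a pair
$(\lambda_1 x, \lambda_2 y)$ if $p$ is odd, with $\lambda_i \in K$. The
differential sends the former to $(\lambda_2-\lambda_1)(x,-y)$ and the
latter to zero. Thus $\HH^p(D)$ is one-dimensional, spanned by
$(e_1,e_2)$ for even $p$ and by $(x,0)$ for odd $p$. For $p=1$ this
class is $\eps$. For $p=2$ we call it $u$.

The isomorphisms $P_{p+2} \to P_p$ given by
$[\gamma_{p+2,i}] \mapsto [\gamma_{p,i}]$ form a chain map of weight
$-1$ lifting $u$, which we call the \emph{periodicity map}. The first
assertion follows. The differentials of $\Hom_D(S \otimes_D P, S)$
vanish, and the cocycle $(e_1,e_2)$ induces a non-zero element of this
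complex, whence the second assertion.
\end{proof}

\begin{notat*}
Let $H$ be the algebra with vertices $0,1,2,3$, arrows
\[
a_1 : 0 \to 1, \qquad a_2, b : 1 \to 2, \qquad a_3 : 2 \to 3,
\qquad c : 0 \to 3 ,
\]
and relations $a_1a_2$ and $a_2a_3$. Its non-zero paths of length at
least two are $a_1b$, $ba_3$ and $a_1ba_3$, so $\dim H = 12$. Deleting
$b$ leaves a gentle algebra, in which $c$ is parallel to the chain of
relations $a_1a_2a_3$.

For each of the sets of arrows
\[
\Sigma_1 = \{a_2,c\}, \quad \Sigma_2 = \{a_2,b\}, \quad
\Sigma_3 = \{a_1,b,a_3\}, \quad \Sigma_4 = \{a_1,b,a_3,c\} ,
\]
let $L_i$ be the $H$-module with $K$ at every vertex, on which the
arrows in $\Sigma_i$ act by $1$ and the others by $0$. Put
$L = L_1 \oplus L_2 \oplus L_3 \oplus L_4$.
\end{notat*}

\begin{lemma} \label{l:H}
The map $r_L : \HH^*(H) \to \Ext^*_H(L,L)$ is injective.
\end{lemma}

\begin{proof}
We have $\Gamma_2 = \{a_1a_2, a_2a_3\}$, $\Gamma_3 = \{a_1a_2a_3\}$ and
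$\Gamma_p = \varnothing$ for $p \geq 4$. A $2$-cochain is a pair
$(\lambda_1 a_1b, \lambda_2 ba_3)$, and its differential is
$(\lambda_2-\lambda_1) a_1ba_3$. The differential of a $1$-cochain $f$
is $\lambda (a_1b, ba_3)$, where $\lambda$ is the coefficient of $b$ in
$f(a_2)$. Hence $\HH^2(H)=0$ and $\HH^3(H)$ is spanned by the cocycle
$a_1a_2a_3 \mapsto c$. Clearly $\HH^0(H)=K$. A $1$-cocycle $f$ has
$f(a_i) \in Ka_i$, so after subtracting a coboundary we may assume that
\[
f(a_1)=f(a_2)=f(a_3)=0, \qquad f(b) = \mu_1 a_2 + \mu_2 b, \qquad
f(c) = \mu_3 a_1ba_3 + \mu_4 c .
\]

The complex $\Hom_H(L_i \otimes_H P^H, L_i)$ computing
$\Ext^*_H(L_i,L_i)$ consists of the functions $\Gamma_p \to K$, and
$r_{L_i}$ replaces each value of a cochain by the scalar by which it
acts on $L_i$. A $1$-coboundary in this complex vanishes on the arrows
outside $\Sigma_i$, and has equal sums along any two parallel paths
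made of arrows in $\Sigma_i$.

Suppose that $r_L(f)=0$. The arrow $b \notin \Sigma_1$ gives $\mu_1=0$.
The parallel paths $a_2$ and $b$ in $\Sigma_2$ then give $\mu_2=0$. The
arrow $c \notin \Sigma_3$ gives $\mu_3=0$, and the parallel paths
$a_1ba_3$ and $c$ in $\Sigma_4$ then give $\mu_4=0$. So $r_L$ is
injective in degree $1$. On $L_1$ the arrows $a_1$ and $a_3$ act by
zero, so all $3$-coboundaries vanish, while $c$ acts by $1$. So $r_L$
is injective in degree $3$ as well.
\end{proof}

\begin{notat*}
Let $A$ be an algebra. A \emph{diagram} over $A$ is an
$A$-$(A \otimes H)$-bimodule $M$, that is, a representation of the
quiver with relations of $H$ by $A$-bimodules $M_0,\dots,M_3$. We set
\[
Z(M) = \{ \xi \in \HH^*(A) \,:\, \ell_M(\xi) = r_M(\xi \otimes 1) \},
\qquad
\gL(M) = \begin{pmatrix} A & M \oplus (A \otimes L) \\
0 & A \otimes H \end{pmatrix} .
\]
Note that $Z(M)$ is a graded subalgebra of $\HH^*(A)$ and that
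$Z(M \oplus M') = Z(M) \cap Z(M')$.
\end{notat*}

\begin{lemma} \label{l:glue}
The restriction $\HH^*(\gL(M)) \to \HH^*(A)$ has image $Z(M)$, and its
kernel is a Gerstenhaber ideal of square zero.
\end{lemma}

\begin{proof}
By~\eqref{e:les}, a pair $(\xi,\xi')$ in
$\HH^n(A) \times \HH^n(A \otimes H)$ comes from $\HH^n(\gL(M))$ if and
only if $\ell(\xi)=r(\xi')$ both for $M$ and for $A \otimes L$. The
condition for $A \otimes L$ reads
\[
\xi \otimes 1 = (\id \otimes r_L)(\xi') \quad \text{in} \quad
\HH^*(A) \otimes \Ext^*_H(L,L) ,
\]
and by Lemma~\ref{l:H} it is equivalent to $\xi' = \xi \otimes 1$. The
condition for $M$ then says that $\xi \in Z(M)$. This determines the
image. It also shows that a class killed by the first restriction is
killed by the second, so the kernel has square zero. It is a
Gerstenhaber ideal because restriction preserves the bracket.
\end{proof}

The main step is to find a diagram over $D$ that retains the even
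classes and no others. The periodicity map identifies the cokernel of
$P_3 \to P_2$ with $D$, so we have an exact sequence of bimodules
\begin{equation} \label{e:period}
0 \to D \xrightarrow{a_1} P_1 \xrightarrow{a_2} P_0
\xrightarrow{a_3} D \to 0 ,
\end{equation}
whose first map sends $e_1$ to $x[y]+[x]y$ and $e_2$ to $y[x]+[y]x$.
Let $X$ be the diagram with
\[
(X_0,X_1,X_2,X_3) = (D,P_1,P_0,D)
\]
on which $a_1,a_2,a_3$ act as in~\eqref{e:period}, $b$ acts by zero and
$c$ acts by the identity of $D$. It is similar in spirit to the
non-gradable differential modules over quadratic monomial algebras
considered by Stai~\cite{Stai17}.

\begin{lemma} \label{l:X}
$Z(X) = K[u]$.
\end{lemma}

\begin{proof}
Put $R = D^e \otimes H$, so that $X$ is an $R$-module. For
$\xi \in \HH^*(D)$ write
\[
o(\xi) = \ell_X(\xi) - r_X(\xi \otimes 1) \in \Ext^*_R(X,X) .
\]
Each $X_i$ is projective as a left and as a right $D$-module. Hence
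$P \otimes_D X \otimes_H P^H$ is a projective resolution of $X$ over
$R$, and $\Ext^*_R(X,X)$ is the total cohomology of the double complex
\[
\cC^{p,q} = \bigoplus_{\gamma \in \Gamma_p}
\Hom_{D^e}(P_q \otimes_D X_{s(\gamma)}, X_{t(\gamma)}) ,
\]
where $\Gamma_p$ refers to $H$. The filtration by $p$ gives a spectral
sequence with
\[
E_1^{p,q} = \bigoplus_{\gamma \in \Gamma_p}
\Ext^q_{D^e}(X_{s(\gamma)}, X_{t(\gamma)}) ,
\]
whose edge map $\Ext^q_R(X,X) \to E_1^{0,q}$ is evaluation at the four
vertices. The bimodules $X_1$ and $X_2$ are projective and injective,
so for $q>0$ the summands involving them vanish.

Give $X_1$, $X_2$ and $X_3$ their natural weights, and raise the
weights of $X_0=D$ by one. The maps in~\eqref{e:period} then have
weight $0$, and $c$ acts with weight $-1$. Thus $X$ is a graded
$R$-module, where $c \in H$ has weight $-1$ and the other arrows of $H$
have weight $0$. The spectral sequence inherits this grading.

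\emph{Step 1: $o(u)=0$.}
The class $o(u)$ has degree $2$ and weight $-1$. Its image in
$E_1^{0,2}$ is zero, since $\ell_D=r_D$ at the vertices $0$ and $3$. It
is therefore enough to check that $E_1^{1,1}$ and $E_1^{2,0}$ vanish in
weight $-1$.

Only $\gamma=c$ contributes to $E_1^{1,1}$. The weight of $c$ cancels
the shift of $X_0$, so $E_1^{1,1} = \HH^1(D) = K\eps$ has weight $0$.
Next,
\[
E_1^{2,0} = \Hom_{D^e}(X_0,P_0) \oplus \Hom_{D^e}(P_1,D) .
\]
A map $P_1 \to D$ sends $[x]$ into $Kx$ and $[y]$ into $Ky$, so it has
weight $0$. A map $X_0 \to P_0$ of weight $-1$ sends $e_i$ to an
element of weight $0$ in $e_iP_0e_i$, that is, to $\lambda_i [e_i]$ for
some $\lambda_i \in K$. From $e_1x=xe_2$ we get
$\lambda_1 [e_1]x = \lambda_2 x[e_2]$, hence $\lambda_1=\lambda_2=0$.
This proves that $o(u)=0$, so $K[u] \subseteq Z(X)$.

\emph{Step 2: a formula for $o(\eps u^j)$.}
Let $H_0 \subset H$ be the subalgebra generated by the vertices and
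$a_1,a_2,a_3$, and put $R_0 = D^e \otimes H_0$. Since $b$ and $c$ occur
in no relation, the summands of $\cC$ indexed by them form a
subcomplex, and the quotient is the analogous complex computing
$\Ext^*_{R_0}(X,X)$. The summand indexed by $c$ gives maps
\[
\partial : \HH^n(D) = \Ext^n_{D^e}(X_0,X_3) \to \Ext^{n+1}_R(X,X)
\qquad (n \geq 0) .
\]
The summand indexed by $b$ has no cohomology for $q>0$. So for
$n \geq 1$ we have an exact sequence
\begin{equation} \label{e:arrow}
\Ext^n_{R_0}(X,X) \xrightarrow{f \mapsto f_3-f_0} \HH^n(D)
\xrightarrow{\ \partial\ } \Ext^{n+1}_R(X,X) ,
\end{equation}
where $f_i \in \Ext^n_{D^e}(X_i,X_i)$ is the value of $f$ at the vertex
$i$. We claim that
\begin{equation} \label{e:obstr}
o(\eps u^j) = \pm \partial(u^j) \qquad (j \geq 0) .
\end{equation}

A derivation $\delta$ of $R$, composed with the action on $X$, defines
a class $\langle \delta \rangle$ in
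$\HH^1(R,\End_K X) = \Ext^1_R(X,X)$. This class vanishes if and only if
there is $w \in \End_K X$ with
\[
w(m\rho) = w(m)\rho + m\delta(\rho) \qquad (m \in X,\ \rho \in R) .
\]
Let $\eps'$ and $\eps''$ be the derivations of $R$ induced by $\eps$ on
the copies of $D$ acting on the left and on the right. Up to a common
sign, $\ell_X(\eps) = \langle \eps' \rangle$ and
$r_X(\eps \otimes 1) = -\langle \eps'' \rangle$. (The relative sign is
the one for which the two actions agree on the bimodule $D$, where
$w=\eps$ shows that $\langle \eps'+\eps'' \rangle = 0$.)

Let $\theta$ be the derivation of $R$ sending $c$ to $c$ and vanishing
on $D^e$, on the vertices and on the other arrows of $H$. Taking for
$w$ the map that multiplies each homogeneous element of $X$ by its
weight, we get $\langle \eps'+\eps''-\theta \rangle = 0$. Hence
$o(\eps) = \pm \langle \theta \rangle$. Up to sign,
$\langle \theta \rangle$ is represented by the element of $\cC^{1,0}$
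whose component at $c$ is the augmentation $P_0 \to D$ and whose other
components vanish. Thus $o(\eps) = \pm\partial(1)$.

By Step~1, $o(\eps u^j) = o(\eps)\, \ell_X(u)^j$. Multiplication by
$\ell_X(u)$ is induced on $\cC$ by the periodicity map of $P$. This map
preserves the summand indexed by $c$ and acts on its cohomology as
multiplication by $u$. Formula~\eqref{e:obstr} follows.

\emph{Step 3: $\partial$ is injective for $n \geq 1$.}
By~\eqref{e:arrow}, we have to show that $f_0=f_3$ for every
$f \in \Ext^n_{R_0}(X,X)$. The left action of $f_3 \in \HH^n(D)$ is an
element of $\Ext^n_{R_0}(X,X)$ with value $f_3$ at both vertices $0$
and $3$. Subtracting it, we may assume that $f_3=0$, and must prove
that $f_0=0$.

An $R_0$-module is a complex of $D$-bimodules
$0 \to Y_0 \to Y_1 \to Y_2 \to Y_3 \to 0$. Call it \emph{good} if it is
exact and $Y_1,Y_2$ are projective. For example, $X$ is good. Given a
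good $Y$, choose surjections $F_i \to Y_i$ from projective bimodules
for $i=0,1,2$. The direct sum of the three complexes
$F_i \xrightarrow{\id} F_i$, placed in positions $i$ and $i+1$, is
exact. It is a projective $R_0$-module mapping onto $Y$, and the kernel
is again good. Hence $X$ has a projective resolution over $R_0$ whose
$n$-th syzygy $Y$ is good.

Represent $f$ by a chain map $g : Y \to X$. Evaluating the resolution
at the vertex $i$ gives a projective resolution of $X_i$, and
$g_i : Y_i \to X_i$ represents $f_i$. As $D^e$ is self-injective and
$n \geq 1$, we have $f_i=0$ if and only if $g_i$ factors through a
projective bimodule.

Write $d$ for the maps in both complexes. Since $g_3$ factors through a
projective and $X_2 \to X_3$ is onto, $g_3 = dh_3$ for some
$h_3 : Y_3 \to X_2$. Since $Y_2$ is projective and $X$ is exact,
$g_2 - h_3d = dh_2$ for some $h_2 : Y_2 \to X_1$. Then $g_1 - h_2d$
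takes values in the kernel of $X_1 \to X_2$, so it equals $dh_1$ for
some $h_1 : Y_1 \to X_0$. Now $dg_0 = g_1d = dh_1d$, whence
$g_0 = h_1d$. So $g_0$ factors through the projective bimodule $Y_1$,
and $f_0=0$.

By Steps~2 and~3, $\eps u^j \notin Z(X)$ for $j \geq 1$. As $Z(X)$ is a
subalgebra containing $u$, also $\eps \notin Z(X)$. The assertion now
follows from Lemma~\ref{l:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $A = D \otimes D$, and write $u$ and $v$ for the classes
$u \otimes 1$ and $1 \otimes u$ in
$\HH^*(A) = \HH^*(D) \otimes \HH^*(D)$. Both $X \otimes D$ and
$D \otimes X$ are diagrams over $A$. By the K\"unneth isomorphism and
the equality $\ell_D=r_D=\id$,
\[
Z(X \otimes D) = Z(X) \otimes \HH^*(D), \qquad
Z(D \otimes X) = \HH^*(D) \otimes Z(X) .
\]
By Lemma~\ref{l:X}, the intersection of these subalgebras is $K[u,v]$.

Consider the module $V = S \otimes D \otimes e_3H$ over
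$A \otimes H = D \otimes D \otimes H$. Let $W = A \otimes V$ be the
diagram in which $A$ acts from the left on the first factor and
$A \otimes H$ acts from the right on the second. The left module $A$ is
projective, so $\ell_W$ vanishes in positive degrees. The modules $D$
and $e_3H$ are projective, so for $\varphi \in K[u,v]$ the class
$r_W(\varphi \otimes 1)$ is the tensor product of $r_S(\varphi(u,0))$
with identity maps. By Lemma~\ref{l:D}, a homogeneous $\varphi$ of
positive degree therefore lies in $Z(W)$ if and only if
$\varphi(u,0)=0$. It follows that the diagram
\[
M = (X \otimes D) \oplus (D \otimes X) \oplus W
\]
satisfies $Z(M) = K + vK[u,v]$.

Put $\gL = \gL(M)$ and let $I$ be the kernel of the restriction
$\HH^*(\gL) \to \HH^*(A)$. By Lemma~\ref{l:glue}, $I$ is a Gerstenhaber
ideal with $I^2=0$ and $\HH^*(\gL)/I \cong K+vK[u,v]$. The first
equality gives $I \subseteq \cN(\gL)$. The quotient is a domain, so
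$\cN(\gL) \subseteq I$. Hence $I = \cN(\gL) = \cG(\gL)$.

Finally, the algebras $A$ and $A \otimes H$ have $4$ and $16$ simple
modules. We have $\dim X = 24$, $\dim V = 4$ and $\dim L = 16$, so
\[
\dim \gL = 16 + 16 \cdot 12 + 2 \cdot 24 \cdot 4 + 16 \cdot 4
+ 16 \cdot 16 = 720 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:graded}]
The derivation acting on $\gL_i$ as multiplication by $i$ defines a
class $\eta$ of odd degree, so $\eta^2=0$ and $\eta \in \cN(\gL)$. Let
$\xi \in \HH^n(\gL)$, $n \geq 1$, be homogeneous of weight $k$ for the
grading induced from $\gL$. Then $[\eta,\xi] = k\xi$, so
$\xi \in \cG(\gL)$ if $k \neq 0$. Suppose that $k=0$. Since $\gL_0$ is
separable, $\xi$ is represented by a cocycle of weight zero defined on
the $n$-th tensor power of $\gL/\gL_0$ over $\gL_0$. Its values lie in
the nilpotent ideal $\bigoplus_{i>0} \gL_i$, so $\xi$ is nilpotent.
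\end{proof}

The ring homomorphism $\pi$ in the last proof, and its surjectivity, go
back to~\cite{AGST16,CMRS03}. The triangular matrices serve to make it
preserve the bracket.

\begin{proof}[Proof of Theorem~\ref{t:sym}]
Let $e_1,e_2 \in U$ be the diagonal matrix units, so that
$e_2Ue_1=0$. By~\eqref{e:les} with $A=B=M=\gL$, both restrictions
$\res_{e_i} : \HH^*(U) \to \HH^*(\gL)$ are isomorphisms of Gerstenhaber
algebras. Let $p : T \to U$ and $q : T \to U^*$ be the projections. For
a Hochschild $n$-cochain $f$ of $T$ put
$\pi(f) = p \circ f|_{U^{\otimes n}}$. The map $\pi$ commutes with the
differential and the cup product. It suffices to show that the induced
map $\HH^*(T) \to \HH^*(U)$ is onto and preserves the bracket.

The trace form $\tau(t) = q(t)(1)$ identifies the normalized Hochschild
cochain complex of $T$ with the dual of its normalized chain complex.
The transpose of Connes' operator~\cite[\S2.1]{Loday98} is then an
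operator $\Delta$ taking $(n+1)$-cocycles to $n$-cocycles, given by
\[
\tau\bigl(t_0 \cdot \Delta F(t_1,\dots,t_n)\bigr) = \sum_{i=0}^n
(-1)^{ni} \tau\bigl(F(t_i,\dots,t_n,t_0,\dots,t_{i-1})\bigr) .
\]
Let $f$ be a normalized $n$-cocycle of $U$. Since $q$ is a derivation
and $p$ is an algebra homomorphism, the cup product
\[
F(t_0,\dots,t_n) = q(t_0) \, f\bigl(p(t_1),\dots,p(t_n)\bigr)
\]
is a normalized cocycle of $T$ with values in $U^* \subset T$. For
$t_0 \in U^*$ and $t_1,\dots,t_n \in U$, only the term $i=0$ of the
above sum survives. Thus $\pi(\Delta F) = f$, which proves
surjectivity.

For the bracket we use cochains relative to $Ke_1+Ke_2$. Give $U$ the
weight $0$ and $U^*$ the weight $1$. Homogeneous cochains of $T$ have
weight at most $1$, the bracket adds weights, and $\pi$ kills the
cochains of non-zero weight. Let $f$ and $g$ be homogeneous cocycles.
If both have weight $0$, then they take arguments in $U$ to values in
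$U$, and $\pi[f,g] = [\pi f,\pi g]$. If the sum of their weights is not
$0$, then both sides vanish. It remains to show that $\pi[f,g]$ is a
coboundary when $f$ has weight $1$.

A cochain of weight $1$ takes values in $U^*$ and vanishes whenever one
of its arguments is in $U^*$. Since $e_2Ue_1=0$ and $e_1U^*e_2=0$, it
is the sum of two cochains supported on the corners $e_1Te_1$ and
$e_2Te_2$. This applies in every degree, so the decomposition is
compatible with the differential. Hence $f=f_1+f_2$ with cocycles $f_i$
supported on $e_iTe_i$. Restriction to $e_2Te_2$ kills $f_1$, and
therefore $[f_1,g]$. Thus $\res_{e_2} \pi[f_1,g] = 0$. Since
$\res_{e_2}$ is injective on $\HH^*(U)$, the cocycle $\pi[f_1,g]$ is a
coboundary. The same argument with $e_1$ applies to $\pi[f_2,g]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGST16}
I.~Assem, M.~A. Gatica, R.~Schiffler, and R.~Taillefer,
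\emph{Hochschild cohomology of relation extension algebras}, J. Pure
Appl. Algebra \textbf{220} (2016), 2471--2499.

\bibitem{Bardzell97}
M.~J. Bardzell, \emph{The alternating syzygy behavior of monomial
algebras}, J. Algebra \textbf{188} (1997), 69--89.

\bibitem{CMRS03}
C.~Cibils, E.~Marcos, M.~J. Redondo, and A.~Solotar, \emph{Cohomology
of split algebras and of trivial extensions}, Glasgow Math. J.
\textbf{45} (2003), 21--40.

\bibitem{Gerstenhaber63}
M.~Gerstenhaber, \emph{The cohomology structure of an associative
ring}, Ann. of Math. (2) \textbf{78} (1963), 267--288.

\bibitem{GSS06}
E.~L. Green, N.~Snashall, and {\O}.~Solberg, \emph{The Hochschild
cohomology ring modulo nilpotence of a monomial algebra}, J. Algebra
Appl. \textbf{5} (2006), 153--192.

\bibitem{GreenSolberg02}
E.~L. Green and {\O}.~Solberg, \emph{Hochschild cohomology rings and
triangular rings}, Representations of algebras, Beijing Normal Univ.
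Press, 2002, pp.~192--200.

\bibitem{Happel89}
D.~Happel, \emph{Hochschild cohomology of finite-dimensional algebras},
Lecture Notes in Math., vol. 1404, Springer, 1989, pp.~108--126.

\bibitem{Hermann16}
R.~Hermann, \emph{Monoidal categories and the Gerstenhaber bracket in
Hochschild cohomology}, Mem. Amer. Math. Soc. \textbf{243} (2016),
no.~1151.

\bibitem{Keller03}
B.~Keller, \emph{Derived invariance of higher structures on the
Hochschild complex}, preprint, 2003.

\bibitem{Ladkani12}
S.~Ladkani, \emph{Hochschild cohomology of gentle algebras}, arXiv
preprint, 2012.

\bibitem{Loday98}
J.-L. Loday, \emph{Cyclic homology}, second ed., Grundlehren Math.
Wiss., vol. 301, Springer, 1998.

\bibitem{MP00}
S.~Michelena and M.~I. Platzeck, \emph{Hochschild cohomology of
triangular matrix algebras}, J. Algebra \textbf{233} (2000), 502--525.

\bibitem{Oke}
T.~Oke, \emph{Cup product and Gerstenhaber bracket on Hochschild
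cohomology of a family of quiver algebras}, Comm. Algebra.

\bibitem{Skoldberg99}
E.~Sk\"oldberg, \emph{The Hochschild homology of truncated and
quadratic monomial algebras}, J. London Math. Soc. (2) \textbf{59}
(1999), 76--86.

\bibitem{Snashall09}
N.~Snashall, \emph{Support varieties and the Hochschild cohomology ring
modulo nilpotence}, Proceedings of the 41st Symposium on Ring Theory
and Representation Theory, 2009, pp.~68--82.

\bibitem{SS04}
N.~Snashall and {\O}.~Solberg, \emph{Support varieties and Hochschild
cohomology rings}, Proc. London Math. Soc. (3) \textbf{88} (2004),
705--732.

\bibitem{Stai17}
T.~Stai, \emph{Differential modules over quadratic monomial algebras},
Algebr. Represent. Theory \textbf{20} (2017).

\bibitem{WZ26}
K.~Wang and G.~Zhou, \emph{A symmetric counterexample to the
Snashall--Solberg conjecture}, arXiv:2608.17706.

\bibitem{Witherspoon19}
S.~Witherspoon, \emph{Hochschild cohomology for algebras}, Grad. Stud.
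Math., vol. 204, Amer. Math. Soc., 2019.

\bibitem{Xu08}
F.~Xu, \emph{Hochschild and ordinary cohomology rings of small
categories}, Adv. Math. \textbf{219} (2008), 1872--1893.

\bibitem{Zhou26}
G.~Zhou et al., \emph{Gerstenhaber algebra structure on the Hochschild
cohomology ring of the Xu--Snashall algebra}, preprint, 2026, as cited
in~\cite{WZ26}.

\end{thebibliography}

\end{document}
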